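# When does a sum divided by its maximum, or by its ℓ^p norm, converge in distribution?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all distributions on $\mathbb R^d$ for which a sum of i.i.d. vectors, divided by the $\ell^p$ norm of the sample, has a non-constant limit law, for every $0<p\le\infty$. Apart from the case where one term dominates, only domains of attraction of strictly stable laws occur. Chistyakov and Götze proved this for $d=1$, $p=2$, confirming a conjecture of Logan, Mallows, Rice and Shepp. The case $p=\infty$ is the converse of Darling's theorem on the sum and the maximum, without any positivity assumption. There we show that convergence of two moments already forces regular variation. For $p=2$ and $p=\infty$ we also prove a converse along arbitrary subsequences, which covers merging of St. Petersburg type.

## 1. Introduction and results

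Let $X,X_1,X_2,\dots$ be i.i.d. vectors in $\mathbb R^d$, not a.s. zero, and let $|\cdot|$ be the Euclidean norm. For $0<p\le\infty$ put
$$S_n=\sum_{i\le n}X_i,\qquad V_n=\Big(\sum_{i\le n}|X_i|^p\Big)^{1/p},\qquad T_n=\frac{S_n}{V_n},$$
where $V_n=\max_{i\le n}|X_i|$ if $p=\infty$, and $0/0=0$.

Fukker, Györfi and Kevei [9] found the asymptotic law of a generalized St. Petersburg sum given its maximum. These sums have no limit law, only a log-periodic family of subsequential limits ("merging"), and the authors traced the oscillation to the maximum. This raises a general question. Can division by the maximum, or by another norm of the sample, cancel such oscillations and produce a limit law where deterministic norming fails?

### Previous results

* Darling [7] found the limit of the ratio of sum to maximum in stable domains of attraction. For $X\ge0$, Breiman [3] proved the converse, and Bingham and Teugels [2] showed that convergence of the mean suffices.
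* Logan, Mallows, Rice and Shepp [16] found the limits of $T_n$ in stable domains for general $p$; see [19] for vectors and recent developments. They conjectured that the only nontrivial limits of self-normalized sums are those arising from stable laws.
* For $d=1$ and $p=2$, Giné, Götze and Mason [10] settled the case of a standard normal limit. Chistyakov and Götze [4] then proved the conjecture by a long complex-analytic argument. Mason and Zinn [18] gave a short proof for symmetric $X$.
* The case $d=p=1$ is close to Lamperti's occupation time theorem [15].
* Breiman's related conjecture concerns weighted means whose marks are independent of the weights. See [13, 18], and the account in [20] of a proof announced by Lenzi. In our problem the direction of $X$ may depend arbitrarily on $|X|$.

### New results

**Theorem 1.** *Let $d\ge1$ and $0<p\le\infty$. If $T_n\Rightarrow T$ and $T$ is not a.s. constant, then one of the following holds.*

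*(i) There are $b_n>0$ with $S_n/b_n\Rightarrow Z_1$, where $Z$ is a non-deterministic strictly $\alpha$-stable Lévy process, and either $\alpha<\min(p,2)$ or $\alpha=p=2$.*

*(ii) The tail $P(|X|>x)$ is slowly varying, and the law of $X/|X|$ given $|X|>x$ converges weakly as $x\to\infty$.*

*Conversely, each of (i) and (ii) implies that $T_n$ converges in distribution. In (i) the limit is $Z_1/\|(|\Delta Z_t|)_{t\le1}\|_p$ if $\alpha<2$, and $Z_1/(E|Z_1|^2)^{1/2}$ if $\alpha=2$. In (ii) it is the limiting direction.*

Sufficiency is essentially classical. To my knowledge, necessity is new for general real $X$ whenever $p\notin\{1,2\}$, and for every $p$ when $d\ge2$. The proof does not use [4].

**Theorem 2.** *Let $p=\infty$, and suppose that $ET_n\to M_1$ and $E|T_n|^2\to M_2<\infty$. Then $P(|X|>x)$ is regularly varying with index $-\alpha$, where $\alpha\in[0,2)$ is the unique solution of*
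$$M_2=1+\frac{\alpha}{2-\alpha}+2\alpha|M_1|^2. \tag{1}$$
*If $d=1$, then $T_n$ converges in distribution.*

**Theorem 3.** *Let $p\in\{2,\infty\}$, let $(T_n)$ be tight, and let $n_k\to\infty$ be arbitrary. The following are equivalent.*

*(a) For every $t>0$, $T_{\lfloor tn_k\rfloor}$ converges to a law $\Lambda_t$ that gives no mass to the unit sphere.*

*(b) There are $b_k\to\infty$ such that $S_{n_k}/b_k$ converges to an atomless law.*

*The family $(\Lambda_t)$ determines the limit in (b) up to scale.*

If $n_{k+1}/n_k$ has a finite limit, the law in (b) is semistable by Kruglov's theorem [14]. So when no mass sits on the sphere, Student's ratio and the ratio of sum to maximum merge only if the sum itself does. To my knowledge this is new even for $d=1$, $p=2$.

### Examples

1. A generalized St. Petersburg variable satisfies $P(X=r^{k/\alpha})=(r-1)r^{-k}$ for $k\ge1$, with $r>1$. If $\alpha<2$, Theorem 1 shows that no translate of $X$ and no choice of $p$ gives a non-constant limit.
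2. The sphere condition in Theorem 3 is needed. Let $P(X=2^{2^k})=2^{-k}$ and $p=\infty$. Then $T_n$ is asymptotically the multiplicity of the maximum, which merges along $n_k=2^k$ by [9, Corollary 1]. But every limit of normed sums has an atom.
3. Theorem 1 is not a general fact about ratios: for $p=1$ it fails if $|\cdot|$ is the $\ell^1$ norm on $\mathbb R^2$. Take $X=Y^{1/\beta}(\zeta_1,\zeta_2)$, where the $\zeta_i$ are i.i.d. positive strictly $\beta$-stable and $Y>0$ is independent of them and arbitrary. Then $T_n$ has the law of $(\zeta_1,\zeta_2)/(\zeta_1+\zeta_2)$ for every $n$.

### Method and quoted facts

The joint transform of sum and norm goes back to [5, 7, 16], conditioning on the maximum to [7, 9], and the use of the sample size as a Laplace variable to [8, 18]. The main new step for finite $p$ is Lemma 6. It turns convergence of $T_n$ into an exact functional equation for every scaling limit of the distribution, even when mass escapes to infinity.

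We use Karamata's theory of regular variation [1] and the following facts.

**(F1)** Infinitely divisible laws, and row sums of infinitesimal i.i.d. arrays, converge if and only if their characteristics converge. The partial sum processes then converge in the Skorokhod topology [12, Chapters 15–16]. In particular, a tight family of infinitely divisible laws has bounded characteristics.

**(F2)** If $Y_i\ge0$ are i.i.d. with slowly varying tail, then $\sum_{i\le n}Y_i/\max_{i\le n}Y_i\to1$ in probability [7, 17].

**(F3)** (Deny [6].) Let $\sigma$ be a locally finite, absolutely continuous measure on $[1,\infty)$. Suppose a continuous $L>0$ satisfies $L(\lambda)=\int L(\lambda z)\,\sigma(dz)$ for all $\lambda>0$. Then $L(\lambda)=c\lambda^{-w}$, where $w$ is the unique real number with $\int z^{-w}\sigma(dz)=1$.

**(F4)** An infinitely divisible law is atomless if and only if it has a Gaussian part or an infinite Lévy measure [21, Theorem 27.4].

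## 2. Moments and scaling limits

Fix $p$. Let $K(r)=e^{-r^p}$ for $p<\infty$ and $K(r)=1\{r\le1\}$ for $p=\infty$. Put $\omega_m=\int_0^\infty r^{m-1}K(r)\,dr$ and $D=s\,d/ds$.

A *pair* $(Z,W)$ consists of a Lévy process $Z$ in $\mathbb R^d$, with Gaussian covariance $\Sigma$ and Lévy measure $\nu$, together with
$$W_t=\Big(\gamma t+\sum_{r\le t}|\Delta Z_r|^p\Big)^{1/p}\quad(p<\infty),\qquad W_t=\sup_{r\le t}|\Delta Z_r|\quad(p=\infty).$$
For $p<\infty$ we require $\gamma\ge0$ and $\int(1\wedge|x|^p)\,d\nu<\infty$. For $p=2$ we require $\gamma=\operatorname{tr}\Sigma$. For $p=\infty$, terms containing $\gamma$ are omitted.

Write $R_t=Z_t/W_t$. Call the pair *tight* if $Z_t=0$ a.s. on $\{W_t=0\}$ and the family $(R_t)_{t>0}$ is tight.

Let $\ell(s)$ be the mean of $Z_1$ after deleting all jumps of norm greater than $1/s$. For a unit vector $u$, define
$$\begin{aligned}
\phi(s)&=\gamma s^p+\int(1-K(s|x|))\,\nu(dx),\\
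a_1(s)&=s\langle u,\ell(s)\rangle+\int\langle u,sx\rangle\big(K(s|x|)-1\{s|x|\le1\}\big)\,\nu(dx),\\
a_m(s)&=1\{m=2\}\,s^2\langle u,\Sigma u\rangle+\int\langle u,sx\rangle^mK(s|x|)\,\nu(dx),\qquad m\ge2.
\end{aligned}$$
The exponential formula for Poisson processes gives $EK(sW_t)=e^{-t\phi(s)}$. It also shows that, under the probability $e^{t\phi(s)}K(sW_t)\,dP$, the variable $\langle u,sZ_t\rangle$ has cumulants $ta_m(s)$.

The function $\phi$ is nondecreasing with $\phi(0+)=0$, and $W_t>0$ a.s. exactly when $\phi(\infty)=\infty$. For $p<\infty$, $\phi$ is a Bernstein function of $s^p$. It is then either identically zero or real-analytic with $\phi'>0$.

The basic example is the *Poissonized walk* $(S_{N_t},V_{N_t})$, where $N$ is an independent Poisson process of rate one. It is a tight pair when $(T_n)$ is tight. We denote its functions $\phi,a_m$ by $\Phi,A_m$, so that $\Phi(s)=E[1-K(s|X|)]$.

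For $d=1$ and $p=2$, versions of the bounds in the next two lemmas appear in [10, 11].

**Lemma 1.** *For a tight pair there are constants $C,C_m$ such that, for all $s>0$,*
$$G(s):=s^2\operatorname{tr}\Sigma+\int(1\wedge|sx|^2)\,\nu(dx)+s|\ell(s)|\le C\phi(s), \tag{2}$$
$$|a_m(s)|+\int_0^s|a_m(r)|\frac{dr}r\le C_m\phi(s). \tag{3}$$

*Proof.* If (2) fails, choose $s_i,t_i$ with $t_i\phi(s_i)\to0$ and $t_iG(s_i)\to\infty$. Then $P(s_iW_{t_i}\le1)\to1$, so $s_iZ_{t_i}=s_iW_{t_i}R_{t_i}$ is tight. By (F1), $t_iG(s_i)$ is bounded, a contradiction.

For $m\ge2$, both $r^mK(r)$ and $\int_0^ry^{m-1}K(y)\,dy$ are $O(1\wedge r^2)$, so (3) follows from (2). For $m=1$ and $r\le s$, write
$$a_1(r)=r\langle u,\ell(s)\rangle+\int\langle u,rx\rangle\big(K(r|x|)-1\{s|x|\le1\}\big)\,\nu(dx).$$
Splitting the integral at $s|x|=1$ gives
$$\int_0^s|a_1(r)|\frac{dr}r\le s|\ell(s)|+\phi(s)+\omega_1\nu(s|x|>1).$$
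The same bound holds for $|a_1(s)|$, with $\sup_r rK(r)$ in place of $\omega_1$. ∎

Let $B_{m,j}$ be the partial Bell polynomials, which express moments through cumulants. The polynomial $B_{m,j}(a)$ is homogeneous of degree $j$ in $a_1,\dots,a_{m-j+1}$, and $B_{m,1}(a)=a_m$. Let $\mu_{m,j}$ be the image of the signed measure $B_{m,j}(a(s))\,ds/s$ under $\phi$.

**Lemma 2.** *For a tight pair, $|\mu_{m,j}|([0,v])\le C_m'v^j$ for all $v>0$, and*
$$\omega_m\,E\langle u,R_t\rangle^m=\sum_{j=1}^m t^j\int e^{-tv}\,\mu_{m,j}(dv). \tag{4}$$
*In particular, $\sup_tE|R_t|^m<\infty$ for every $m$.*

*Proof.* The bound follows from (3). The cumulant formula gives
$$E\big[\langle u,sZ_t\rangle^mK(sW_t)\big]=e^{-t\phi(s)}\sum_jt^jB_{m,j}(a(s)).$$
Integrate against $ds/s$. For even $m$, Tonelli's theorem gives (4) and hence the uniform moment bound. That bound justifies Fubini's theorem for odd $m$. ∎

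**Lemma 3.** *If two tight pairs have the same $\phi$ and the same law of $R_t$ for every $t$, then their processes $Z$ have the same law.*

*Proof.* We show by induction on $m$ that the functions $a_m$ agree a.e. Suppose this holds below order $m$, and let $\Delta$ be the difference at order $m$. By (4) and uniqueness of Laplace transforms, the image of $\Delta(s)\,ds/s$ under $\phi$ is zero.

Inside a maximal interval on which $\phi$ is constant, $\Delta(s)=cs^m$. Its integral over that interval vanishes, so $c=0$. Outside these intervals $\phi$ is injective. Hence $\Delta=0$ a.e.

For $m\ge3$, the function $a_m$ determines $\int_{|x|\le r}\langle u,x\rangle^m\,d\nu$ for every $r$. This is immediate for $p=\infty$, and follows by Laplace inversion otherwise. Varying $u$ and $m$ gives all moments of the compactly supported finite measure $|x|^41\{|x|\le r\}\,\nu(dx)$. So $\nu$ is determined. Then $a_2$ determines $\Sigma$, and $a_1$ determines the drift. ∎

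**Lemma 4.** *Let $(T_n)$ be tight. Let $s_i\to0$ and $t_i\to\infty$, with $t_i\Phi(s_i)$ bounded. Along a subsequence, there are a pair $(Z,W)$ and a number $\kappa\ge0$ with the following properties.*

*(a) At every continuity point $s$ of $\phi$,*
$$t_i\Phi(s_is)\to\kappa+\phi(s),\qquad t_iA_m(s_is)\to a_m(s),$$
$$s^2\operatorname{tr}\Sigma+\int(1\wedge|sx|^2)\,d\nu\le C(\kappa+\phi(s)). \tag{5}$$

*(b) $\Sigma=0$ if $p<2$, and $\gamma=0$ if $p>2$.*

*(c) If $\phi\equiv0$, then $t_iP(s_i|X|>r)\to\kappa$ for every $r>0$.*

*(d) If $\kappa=0$, then $s_i(S_{n_i},V_{n_i})\Rightarrow(Z_t,W_t)$ whenever $n_i/t_i\to t>0$.*

*Proof.* Put $\nu_i=t_iP(s_iX\in\cdot)$ on $\mathbb R^d\setminus\{0\}$. By (2), the integrals of $1\wedge|x|^2$ and $x1\{|x|\le1\}$ against $\nu_i$ are bounded. For $p<\infty$, so are those of $1\wedge|x|^p$.

Pass to a subsequence on which $\nu_i\to\nu$ vaguely, and fix $r$ with $\nu(|x|=r)=0$. We may assume that $\nu_i(|x|>r)$ converges. We may also assume that the integrals of $x$, $xx^\top$ and (for $p<\infty$) $|x|^p$ over $\{|x|\le r\}$ converge.

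Let $\ell(1/r)$ be the limit of the integrals of $x$. Let $\kappa$ be the mass of $\nu_i$ that escapes to infinity. Let $\Sigma$ and $\gamma$ be the masses of $xx^\top\nu_i$ and $|x|^p\nu_i$ that concentrate at the origin. These data define the pair.

Comparing $|x|^2$ with $|x|^p$ near zero gives (b), and (c) is immediate. For (a), note that $1-K\to1$ and $|x|^mK(s|x|)\to0$ at infinity. At the origin, $|x|^m=o(|x|^2)$ for $m\ge3$, and $1-K(s|x|)\sim|sx|^p$ for finite $p$. This gives both limits, and (5) follows from (2).

For $p<\infty$, (d) is (F1) applied to the vectors $(s_iX,|s_iX|^p)$. For $p=\infty$, it follows from (F1) and continuity of the largest jump in the Skorokhod topology. ∎

The main task in Theorem 1 is to prove that $\Phi$ is regularly varying at zero. Section 3 does this for $p=\infty$, and Section 4 for finite $p$.

## 3. Conditioning on the maximum

Let $p=\infty$, and consider a tight pair with $\nu\ne0$. Since $\phi(s)=\nu(|x|>1/s)=o(s^2)$ as $s\to\infty$, (2) forces $\Sigma=0$. For $0<v<v_*:=\nu(\mathbb R^d)$, define the right-continuous quantile function
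$$Q(v)=\inf\{r:\nu(|x|>r)\le v\}.$$
The jumps up to time $t$ can be realized as $Q(v_j)\Theta_j$. Here the *levels* $v_j$ form a Poisson process of rate $t$ on $(0,v_*)$, and the $\Theta_j$ are conditionally independent unit vectors whose laws depend on the level.

Let $\theta(v)$ be the mean direction at level $v$. Let $Q(v)\xi(v)$ be the mean of $Z_1$ after deleting the jumps of level at most $v$. This function is locally absolutely continuous, with $(Q\xi)'=-Q\theta$. Put
$$\eta(v)=Q(v)^{-2}\int_v^{v_*}Q(z)^2\,dz.$$
Set $\theta,\xi,\eta$ to zero for $v\ge v_*$. With $s=1/Q(v)$ we have $\phi(s)\le v$, $\eta(v)\le G(s)$ and $|\xi(v)|\le G(s)+v$. Therefore
$$|\xi(v)|+\eta(v)\le Cv. \tag{6}$$

Given that the smallest level is $v$, the ratio $R_t$ is a sum of two independent terms. One is a unit vector with mean $\theta(v)$. The other has mean $t\xi(v)$ and total variance $t\eta(v)$. The smallest level has density $te^{-tv}$, so integration by parts gives
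$$ER_t=t^2\int_0^\infty e^{-tv}F(v)\,dv,\qquad E|R_t|^2=P(W_t>0)+t^3\int_0^\infty e^{-tv}H(v)\,dv, \tag{7}$$
where
$$F(v)=\xi(v)+\int_0^v\theta,\qquad H(v)=|\xi(v)|^2+\int_0^v\big(\eta+2\langle\theta,\xi\rangle\big).$$

Take $v<w<v_*$, and put $\delta=w-v$ and $q=Q(w)/Q(v)\in[0,1]$. From the definitions,
$$\xi(v)=q\,\xi(w)+\int_v^w\frac{Q(z)}{Q(v)}\theta(z)\,dz,\qquad \eta(v)=q^2\eta(w)+\int_v^w\frac{Q(z)^2}{Q(v)^2}\,dz. \tag{8}$$
Consequently
$$\begin{aligned}
|F(w)-F(v)-(1-q)\xi(w)|&\le(1-q)\delta,\\
|\eta(w)-\eta(v)+\delta-(1-q^2)\eta(w)|&\le(1-q^2)\delta,
\end{aligned} \tag{9}$$
and
$$\eta(v)+v\ \text{ is nondecreasing},\qquad |\xi(w)-\xi(v)|\le|\xi(w)|-|\xi(v)|+2\delta. \tag{10}$$

**Proposition 5.** *Let $p=\infty$ and let $(T_n)$ be tight. Suppose the Poissonized walk satisfies $ER_t\to M_1$ and $E|R_t|^2\to M_2$ as $t\to\infty$. Then $P(|X|>x)$ is regularly varying with index $-\alpha$, where $\alpha\in[0,2)$ solves (1). Moreover, as $v\to0$,*
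$$\xi(v)/v\to\alpha M_1,\qquad v^{-1}\textstyle\int_0^v\theta\to(1-\alpha)M_1. \tag{11}$$

*Proof.* Let $\varepsilon_i\to0$. By (6), (10) and Helly's theorem, along a subsequence $\xi(\varepsilon_iv)/\varepsilon_i$ and $\eta(\varepsilon_iv)/\varepsilon_i$ converge for every $v$, and $\theta(\varepsilon_i\,\cdot)$ converges weak-star. Call the limits $\bar\xi,\bar\eta,\bar\theta$, and form $\bar F,\bar H$ from them. They satisfy (10). They also satisfy (9), with some $q\in[0,1]$ for each $v<w$.

Put $J=M_2-1$. By (7), dominated convergence and uniqueness of Laplace transforms,
$$\bar F(v)=M_1v,\qquad \bar H(v)=Jv^2/2\qquad\text{for a.e. }v.$$
A monotone function that agrees a.e. with a continuous function is continuous. So (10) and the first identity show that $\bar\xi$ is Lipschitz, with $\bar\xi'=M_1-\bar\theta$. Differentiating the second identity and using (10) again, we get
$$\bar\eta(v)+2\langle M_1,\bar\xi(v)\rangle=Jv\qquad\text{for all }v>0. \tag{12}$$
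In particular, $\bar\eta$ is Lipschitz.

Let $w$ be a point where $\bar\eta$ is differentiable and $(\bar\xi(w),\bar\eta(w))\ne(0,0)$. As $v\uparrow w$, one of the inequalities (9) gives $1-q=O(\delta)$. For a limit point $\rho\ge0$ of $(1-q)/\delta$, we obtain
$$M_1=\rho\,\bar\xi(w),\qquad \bar\eta'(w)+1=2\rho\,\bar\eta(w). \tag{13}$$
At such a point, (12) reads $Jw=\bar\eta+2\rho|\bar\xi|^2$.

*Case $J\le0$.* The last identity forces $\bar\eta\equiv0$. The second equation in (13) then holds nowhere, so $\bar\xi\equiv0$ and $J=0$.

*Case $J>0$.* By (12), $(\bar\xi,\bar\eta)$ never vanishes, so (13) holds a.e. If $M_1=0$, then $\bar\eta(v)=Jv$. Otherwise $y(v)=\bar\eta(v)/v$ satisfies, for a.e. $v$,
$$0\le y<J,\qquad vy'=\frac{4|M_1|^2y}{J-y}-1-y.$$
The right side is convex in $y$, equals $-1$ at $0$, and tends to $+\infty$ at $J$. It therefore has a single zero $y_*$, and is negative before it and positive after it. A solution that differs from $y_*$ somewhere must leave $[0,J]$ as $v$ increases. Hence $y\equiv y_*$.

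In every case $\bar\eta(v)=y_*v$, where $y_*\ge0$ depends only on $M_1$ and $M_2$. Define $\alpha\in[0,2)$ by $y_*=\alpha/(2-\alpha)$. If $\alpha>0$, (13) gives $\rho=1/(\alpha w)$. So in every case $\bar\xi(v)=\alpha M_1v$, and (12) becomes (1). The limits do not depend on the subsequence, which proves (11) and $\eta(v)/v\to y_*$.

If $y_*>0$, the function $I(v)=\int_v^{v_*}Q^2$ satisfies $-vI'/I=v/\eta\to1/y_*$. Hence $Q^2=I/\eta$ is regularly varying at zero with index $-1-1/y_*=-2/\alpha$, and the tail has index $-\alpha$.

If $y_*=0$, then for every $\lambda>1$,
$$(\lambda-1)\,Q(\lambda v)^2/Q(v)^2\le\eta(v)/v\to0.$$
So $Q$ is rapidly varying, and the tail is slowly varying. ∎

If $T_n\Rightarrow T$, then $R_t\Rightarrow T$, and the moments converge by Lemma 2. Proposition 5 therefore shows that $\Phi(s)=P(|X|>1/s)$ is regularly varying at zero.

## 4. Regular variation for finite $p$

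In this section $p<\infty$ and $T_n\Rightarrow T$, with $T$ non-constant. By Lemma 2, $T$ has all moments, and the moments of the Poissonized ratio converge to them. For a unit vector $u$, define
$$c_m=\omega_mE\langle u,T\rangle^m,\qquad c(\tau)=\sum_{m\ge1}c_m\frac{\tau^m}{m!},$$
the latter as a formal power series.

Take any $s_i\to0$, put $t_i=1/\Phi(s_i)$, and apply Lemma 4. The limit satisfies $\kappa+\phi(1)=1$.

**Lemma 6.** *If $\phi\not\equiv0$, then for every $s>0$, as formal power series in $\tau$,*
$$\phi(s)-\sum_{m\ge1}a_m(s)\frac{\tau^m}{m!}=\phi\big(se^{-c(\tau)}\big). \tag{14}$$

*Proof.* Fix $m$. Let $\mu^i_j$ be the image of $B_{m,j}(t_iA(s_is))\,ds/s$ under $s\mapsto t_i\Phi(s_is)$. By Lemma 2, $|\mu_j^i|([0,v])\le C_m'v^j$ uniformly in $i$. Along a further subsequence these measures converge vaguely to measures $\mu_j$, and their Laplace transforms converge too.

Formula (4) at time $tt_i$ gives $\sum_jt^{j-1}\int e^{-tv}\mu_j(dv)=c_m/t$ for all $t>0$. By uniqueness of Laplace transforms,
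$$\sum_{j=1}^m\partial_v^{\,j-1}\mu_j=c_m1_{(0,\infty)}$$
in the sense of distributions.

Test this identity against $h(v-\kappa)$, where $h$ is smooth with compact support in $(0,\phi(\infty))$. By monotonicity, $t_i\Phi(s_is)-\kappa$ lies in the support of $h$ only for $s$ in a fixed compact subset of $(0,\infty)$, once $i$ is large. Lemma 4(a), (3) and dominated convergence now give
$$\sum_{j=1}^m(-1)^{j-1}\int_0^\infty h^{(j-1)}(\phi(s))\,B_{m,j}(a(s))\,\frac{ds}s=c_m\int h. \tag{15}$$
The term $j=1$ is $\int h(\phi)\,a_m\,ds/s$, and the other terms involve only $a_1,\dots,a_{m-1}$. Since $\phi'>0$, the equations (15) determine the continuous functions $a_m$ recursively.

It remains to check that the coefficients defined by the right side of (14) also solve (15). Let $h_0$ be a primitive of $h$. For every real $z$, Frullani's formula gives
$$\int_0^\infty\big[h_0(\phi(s))-h_0(\phi(se^{-z}))\big]\frac{ds}s=z\int h.$$
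Substitute $z=\sum_{k\le m}c_k\tau^k/k!$ and differentiate $m$ times at $\tau=0$. For bounded $z$ the integrand is supported in a fixed compact set, so this is legitimate. Faà di Bruno's formula gives exactly (15) for those coefficients. ∎

**Lemma 7.** *If $\phi\not\equiv0$, then $\phi(s)=\phi(1)s^\alpha$, where $\alpha>0$ depends only on $p$ and the law of $T$.*

*Proof for $p>1$.* Choose $u$ with $c_2>0$ and $c_1\ge0$. Let $f(s,\tau)$ be the left side of (14). Since $p>1$, it is entire in $\tau$. It is concave for real $\tau$, because
$$-\partial_\tau^2f(s,\tau)=s^2\langle u,\Sigma u\rangle+\int\langle u,sx\rangle^2e^{\tau\langle u,sx\rangle-|sx|^p}\,\nu(dx). \tag{16}$$

By (14), $f(1,\cdot)$ is non-constant, and its derivative at zero is $-c_1\phi'(1)\le0$. So it decreases strictly on $[0,\infty)$ and has a unique zero $\tau_0>0$. Put
$$g(\tau)=\phi^{-1}(f(1,\tau)).$$
This function is analytic on an open interval containing $[0,\tau_0)$, decreases from $1$ to $0$ on $[0,\tau_0)$, and has Taylor series $e^{-c(\tau)}$ at zero. By (14) and analytic continuation,
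$$f(s,\tau)=\phi(sg(\tau))\qquad(s>0,\ 0\le\tau<\tau_0). \tag{17}$$

In particular, $f(s,\tau_0)=0$ for every $s$. Put $\psi(s)=-\partial_\tau f(s,\tau_0)$. Concavity gives $\psi(s)\ge\phi(s)/\tau_0>0$. Letting $\tau\uparrow\tau_0$ in (17), we find
$$\lim_{\varepsilon\downarrow0}\frac{\phi(s\varepsilon)}{\phi(\varepsilon)}=\frac{\psi(s)}{\psi(1)}.$$
The left side is multiplicative and monotone in $s$. Hence $\psi(s)=\psi(1)s^\alpha$ for some $\alpha\ge0$.

By (5) and (16), for $s\ge1$ and $0\le\tau\le\tau_0$,
$$|\partial_\tau^2f(s,\tau)|\le C'(\kappa+\phi(s))\le C''\psi(s).$$
Taylor's formula therefore gives
$$f(s,\tau)=(\tau_0-\tau)\,\psi(1)\,s^\alpha\,\big(1+O(\tau_0-\tau)\big),$$
uniformly in $s\ge1$. Fix $r>0$ and use this at $s=r/g(\tau)$ and at $s=1/g(\tau)$, with $\tau$ close to $\tau_0$. By (17),
$$\phi(r)/\phi(1)=r^\alpha\big(1+O(\tau_0-\tau)\big).$$
Letting $\tau\uparrow\tau_0$ proves $\phi(r)=\phi(1)r^\alpha$. Since $\phi'>0$, we have $\alpha>0$.

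Finally, $g$ and $\tau_0$ are determined by the law of $T$: continue $e^{-c(\tau)}$ along the positive axis until it first tends to zero. The relation $g(\tau)^\alpha\sim\text{const}\cdot(\tau_0-\tau)$ then determines $\alpha$.

*Proof for $p\le1$.* The coefficient of $\tau^2$ in (14) gives
$$a_2=c_2D\phi-c_1^2D^2\phi. \tag{18}$$
Put $\lambda=s^p$ and $\beta=2/p-1\ge1$, and define
$$\pi(dy)=\gamma\delta_0(dy)+y\,\nu(|x|^p\in dy),\qquad L_b(\lambda)=\int(\lambda y)^be^{-\lambda y}\,\pi(dy).$$
Then $D\phi=p\lambda L_0$ and $D^2\phi=p^2\lambda(L_0-L_1)$. Since $\Sigma=0$, the sum of $a_2$ over an orthonormal basis of vectors $u$ equals $\lambda L_\beta$. Summing (18) over the basis, and using $\omega_m=\Gamma(m/p)/p$, we obtain
$$L_\beta=k_0L_0+k_1L_1,\qquad k_1=\Gamma(1/p)^2|ET|^2,\quad k_0=\Gamma(2/p)E|T|^2-k_1. \tag{19}$$
Here $k_0>0$. Indeed, $T$ is non-constant, and $\Gamma(1/p)^2/\Gamma(2/p)=\int_0^1(y(1-y))^{1/p-1}dy\le1$.

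If $p=1$, then (19) reads $(1-k_1)L_1=k_0L_0$, with $L_1=-\lambda L_0'$. So $k_1<1$, and $L_0$ is proportional to $\lambda^{-w}$ with $w=k_0/(1-k_1)$.

If $p<1$, letting $\lambda\to\infty$ in (19) gives $k_0\gamma=0$, so $\gamma=0$. For $b=0,1$, the gamma integral then gives
$$L_b(\lambda)=\frac1{\Gamma(\beta-b)}\int_1^\infty L_\beta(\lambda z)\,z^{-\beta}(z-1)^{\beta-b-1}\,dz.$$
Substituting this into (19) gives an equation for $L_\beta$ of the form (F3), whose kernel depends only on $p,k_0,k_1$. So $L_\beta$, and hence $L_0$, is proportional to $\lambda^{-w}$, with $w$ determined by these constants.

In both cases $D\phi$ is proportional to $s^{p(1-w)}$. Since $\phi(0+)=0$, the lemma follows with $\alpha=p(1-w)>0$. ∎

**Proposition 8.** *The function $\Phi$ is regularly varying at zero.*

*Proof.* If every limit has $\phi\equiv0$, then $\Phi$ is slowly varying. Otherwise, Lemma 7 gives a single $\alpha>0$ such that every subsequential limit of $\Phi(s_is)/\Phi(s_i)$ has the form
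$$\kappa+(1-\kappa)s^\alpha,\qquad 0\le\kappa\le1.$$
Pointwise convergence of Bernstein functions implies convergence of their derivatives. Hence all limit points of $\chi=D\Phi/\Phi$ at zero lie in $[0,\alpha]$, and
$$D\chi(s)=\chi(s)(\alpha-\chi(s))+o(1)\qquad(s\to0).$$
Suppose $\liminf\chi<z<\limsup\chi$. Then $0<z<\alpha$, and there are arbitrarily small $s$ with $\chi(s)=z$ and $D\chi(s)\le0$. This contradicts the last display. So $\chi$ converges, and $\Phi$ is regularly varying. ∎

## 5. Proofs of Theorems 1 and 2

**Slowly varying tails.** Suppose that $P(|X|>x)$ is slowly varying. We show that $T_n$ converges if and only if the conditional direction in (ii) does, and that the limits agree.

Realize $X=Q(U)\Theta$, where $Q$ is the tail quantile function of $|X|$, $U$ is uniform on $(0,1)$, and $|\Theta|=1$. By (F2) applied to $|X|^{\min(p,1)}$, $T_n$ differs by $o_P(1)$ from the direction of the term with the smallest $U_i$. For bounded continuous $h\ge0$, put $\theta_h(v)=E[h(\Theta)\mid U=v]$. Then
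$$Eh(T_n)=n\int_0^1e^{-nv}\theta_h(v)\,dv+o(1).$$
By Karamata's Tauberian theorem, this converges if and only if $v^{-1}\int_0^v\theta_h$ converges as $v\to0$, with the same limit. At $v=P(|X|>x)$, that average equals $E[h(X/|X|)\mid|X|>x]$. These values of $v$ suffice, because $P(|X|\ge x)\sim P(|X|>x)$.

**Necessity in Theorem 1.** By Propositions 5 and 8, $\Phi$ is regularly varying at zero, with some index $\alpha\ge0$. If $\alpha=0$, Lemma 4(c) gives $P(s|X|>r)\sim\Phi(s)$ for every $r>0$. So the tail is slowly varying, and (ii) holds by the previous step.

Let $\alpha>0$, and choose $s_n$ with $n\Phi(s_n)\to1$. Every limit in Lemma 4 with $t_n=n$ has $\kappa=0$ and $\phi(s)=s^\alpha$. Thus $W_t>0$ a.s., and by Lemma 4(d), $R_t$ has the law of $T$ for every $t$.

These limits are therefore tight pairs, and Lemma 3 shows that they all have the same law of $Z$. Hence $s_nS_n\Rightarrow Z_1$ along the full sequence. A non-constant limit of uncentered normed sums is strictly stable, so it remains to identify the index.

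For finite $p$, the function $\lambda^{\alpha/p}$ is a Bernstein function, so $\alpha\le p$.

* If $\alpha<p$, then $\nu(|x|>r)$ is a positive multiple of $r^{-\alpha}$. So $\alpha<2$, and $Z_1$ is non-constant and strictly $\alpha$-stable.
* If $\alpha=p$, then $\nu=0$, $\gamma=1$ and $W_1=1$. So $Z_1$ has the non-constant law of $T$, which forces $\Sigma\ne0$. Lemma 4(b) now gives $p=2$.

**Sufficiency in Theorem 1.** Case (ii) was treated above. In case (i), (F1) shows that the characteristics of the array $X_i/b_n$ converge, with no mass escaping to infinity. If $\alpha<2$ and $\alpha<p<\infty$, Karamata's theorem shows that the mass $\gamma$ in the proof of Lemma 4 is zero. If $\alpha=p=2$, it equals $\operatorname{tr}\Sigma=E|Z_1|^2$. As in Lemma 4(d), $(S_n,V_n)/b_n\Rightarrow(Z_1,W_1)$ with $W_1>0$ a.s., and the stated limits follow. ∎

**Proof of Theorem 2.** Bounded second moments give tightness, and the two moment limits carry over to the Poissonized walk. Proposition 5 gives regular variation and (1).

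Let $d=1$. Since $P(X>x)-P(X<-x)=\int_0^{P(|X|>x)}\theta$, the second limit in (11) shows that the tails are balanced. If $\alpha=0$, this is condition (ii). If $\alpha>0$, the classical stable limit theorem shows that $S_n/Q(1/n)-n\xi(1/n)$ converges to a non-constant $\alpha$-stable law. The centering converges by (11), so (i) holds. In both cases $T_n$ converges by Theorem 1. ∎

## 6. Arbitrary subsequences

Theorem 3 rests on the following uniqueness result.

**Proposition 9.** *Let $p\in\{2,\infty\}$. For a tight pair with $\phi(\infty)=\infty$, the laws of $R_t$, $t>0$, determine the law of $Z$ up to a positive scale factor.*

By Lemma 3, it suffices to recover $\phi$ up to a change of scale in $s$.

*Proof for $p=2$.* Write $a_1=\langle u,\mathbf a\rangle$ and $a_2=\langle u,\mathbf Au\rangle$, so that $\operatorname{tr}\mathbf A=D\phi/2$. Define real-analytic functions $w,\mathbf m,\mathbf M$ of $v=\phi(s)\in(0,\infty)$ by
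$$D\phi=w(v),\qquad \mathbf a=\mathbf m(v)w(v),\qquad \mathbf A=\mathbf M(v)w(v).$$
It suffices to recover $w$, since the equation $D\phi=w(\phi)$ determines $\phi$ up to scale. Formula (4) gives
$$\omega_1ER_t=t\int_0^\infty e^{-tv}\mathbf m\,dv,\qquad \omega_2(E|R_t|^2-1)=t^2\int_0^\infty e^{-tv}|\mathbf m|^2w\,dv.$$
These determine $\mathbf m$ and $|\mathbf m|^2w$. If $\mathbf m\not\equiv0$, its zeros are isolated, and $w$ is determined.

Suppose $\mathbf m\equiv0$. Then (4) at order two determines $\mathbf M$, which has trace $1/2$. Under the tilted probability of Section 2, the vector $sZ_t$ is centered with covariance $t\mathbf A$. The variable $(sW_t)^2$ has mean $t\operatorname{tr}\mathbf A$ and variance $t\int|sx|^4K(s|x|)\,d\nu$. Expanding the fourth moment of $sZ_t$ in cumulants gives
$$E\big[(|sZ_t|^4-(sW_t)^4)K(sW_t)\big]=2t^2e^{-t\phi(s)}\operatorname{tr}(\mathbf A(s)^2).$$
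Integrating against $ds/s$ gives
$$\omega_4(E|R_t|^4-1)=2t^2\int_0^\infty e^{-tv}\operatorname{tr}(\mathbf M^2)\,w\,dv.$$
Since $\operatorname{tr}(\mathbf M^2)>0$, this determines $w$.

*Proof for $p=\infty$.* Take two such pairs with the same ratio laws, and mark the second by tildes. We use the notation of Section 3, with $v_*=\infty$, and a minus subscript for left limits. By (7) and right-continuity, $F=\tilde F$ and $H=\tilde H$.

Define the nonnegative measure $d\varrho=Q_-\,d(1/Q)$. Since $(Q\xi)'=-Q\theta$, the product rule gives
$$dF=\xi_-\,d\varrho=\tilde\xi_-\,d\tilde\varrho,\qquad dH=\langle\xi+\xi_-,dF\rangle+\eta\,dv.$$
The difference $\xi-\tilde\xi=\int_0^v(\tilde\theta-\theta)$ is continuous. Subtracting the two formulas for $dH$ therefore yields
$$(\tilde\eta-\eta)\,dv=2|\xi_-|^2d\varrho-2|\tilde\xi_-|^2d\tilde\varrho=2\big(|\xi_-|-|\tilde\xi_-|\big)\,|dF|. \tag{20}$$

Suppose $\tilde\eta(v_0)-\eta(v_0)>\varepsilon>0$. Let $v_1\in(v_0,\infty]$ be the first point after $v_0$ at which $\tilde\eta-\eta\le\varepsilon$, and put $I=(v_0,v_1]\cap\mathbb R$. We have $\xi=(Q_-/Q)\xi_-$ with $Q_-/Q\ge1$. So on $I$, by (20),
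$$d|\xi|^2\ge2|\xi_-|^2d\varrho-2|\xi|\,dv\ge(\varepsilon-2|\xi|)\,dv.$$
It follows that $\xi_-$ has no zero in $I$. Otherwise $|\xi|^2$ would increase strictly to the limit $0$ just to the left of that point.

By (20), $|\xi_-|\ge|\tilde\xi_-|$ holds $|dF|$-a.e. on $I$. Since $|\xi_-|\,d\varrho=|dF|=|\tilde\xi_-|\,d\tilde\varrho$, we conclude that $\varrho\le\tilde\varrho$ on $I$. If $\varrho^c$ denotes the continuous part of $\varrho$, then
$$\frac{Q(v_0)}{Q(v)}=e^{\varrho^c((v_0,v])}\prod_{v_0<z\le v}(1+\varrho\{z\}).$$
Hence $\tilde Q(v)/\tilde Q(v_0)\le Q(v)/Q(v_0)$ on $I$.

If $v_1<\infty$, the second identity in (8), applied between $v_0$ and $v_1$, gives $\tilde\eta(v_0)-\eta(v_0)\le\varepsilon$. If $v_1=\infty$, the definition of $\eta$ gives $\tilde\eta(v_0)\le\eta(v_0)$. Both contradict the choice of $v_0$.

By symmetry, $\eta=\tilde\eta$. The logarithmic derivative of $\int_v^\infty Q^2$ is $-1/\eta$. So $Q$ and $\tilde Q$ are proportional, as required. ∎

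**Proof of Theorem 3, (a)⇒(b).** Define $s_k\to0$ by $n_kE[1-e^{-|s_kX|^2}]=1$. By (2), $n_k\Phi(s_k)$ is bounded away from $0$ and $\infty$. Consider any limit given by Lemma 4 with $t_k=n_k$. We claim that $\kappa=0$ and $\phi(\infty)=\infty$.

If not, a diagonal argument gives $s_k'\to0$ and $z\in(0,\infty)$ such that, along a subsequence, $n_k\Phi(s_k's)\to z$ for every $s>0$. By Lemma 4(c), $n_kP(s_k'|X|>r)\to z$ for every $r>0$.

With probability tending to $ze^{-z}$, exactly one of the vectors $s_k'X_i$, $i\le n_k$, has norm greater than one. On this event its norm tends to infinity in probability. By (2), the sum and the $\ell^p$ norm of the terms of norm at most one remain tight. So $\Lambda_1$ gives mass at least $ze^{-z}$ to the unit sphere, contradicting (a).

Thus every limit pair has $W_t>0$ a.s., and its ratio laws are $\Lambda_t$. It is tight, because each $\Lambda_t$ is a limit of laws from the tight sequence $(T_n)$. It also satisfies
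$$\operatorname{tr}\Sigma+\int(1-e^{-|x|^2})\,d\nu=1,$$
which fixes the scale. By Proposition 9 the limit is unique, so $s_kS_{n_k}\Rightarrow Z_1$. Since $\phi(\infty)=\infty$, the law of $Z_1$ is atomless by (F4).

**Proof of (b)⇒(a).** By (F1) and Lemma 4(d),
$$(S_{\lfloor tn_k\rfloor},V_{\lfloor tn_k\rfloor})/b_k\Rightarrow(Z_t,W_t),$$
where $Z_1$ has the limit law in (b). By (F4), either $\Sigma\ne0$ or $\nu$ is infinite. For $p=\infty$, (5) excludes $\Sigma\ne0$. Hence $W_t>0$ a.s. for both values of $p$, and $T_{\lfloor tn_k\rfloor}\Rightarrow R_t$. Proposition 9 now gives the last assertion of the theorem.

It remains to show that $P(|R_t|=1)=0$, for which we use a standard decoupling argument. If $p=\infty$, first condition on the smallest level and its jump. In both cases, infinite divisibility lets us write the event $|R_t|=1$ as
$$|x+U_0+\dots+U_d|^2=Y_0+\dots+Y_d.$$
Here $x$ is fixed, the pairs $(U_i,Y_i)$ are independent, and each $U_i$ is atomless by (F4).

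Suppose this event has positive probability, and take independent copies $(U_i',Y_i')$. By repeated use of the Cauchy–Schwarz inequality, with positive probability the equation holds for all $2^{d+1}$ choices of primed and unprimed pairs. Taking second differences gives
$$\langle U_i-U_i',\,U_j-U_j'\rangle=0\qquad(i\ne j).$$
This produces $d+1$ nonzero, pairwise orthogonal vectors in $\mathbb R^d$, which is impossible. ∎
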